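\documentclass[pra,onecolumn,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eop}{\hfill$\square$\medskip}
\begin{document}

\title{A lower bound on the dynamical tunnelling frequency in a modulated optical lattice at arbitrary driving strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The frequency of dynamical tunnelling in a modulated standing wave is set by the splitting between an even and an odd Floquet state. This splitting varies erratically on the way to the classical limit and can vanish. We prove a lower bound on it for the full non-integrable Hamiltonian. For every modulation parameter, almost every well depth, and all small values of the scaled Planck's constant $\hbar$ outside a set of density zero, every doublet in a bounded momentum range is split by at least $\exp(-C\hbar^{-12})$. After $\exp(C\hbar^{-12})$ periods the stroboscopically averaged momentum distribution in that range is symmetric up to an exponentially small error, whatever the initial state. The driving need not be weak, and nothing is assumed about the classical phase space.
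\end{abstract}

\maketitle

\section{Introduction}

An atom in an intensity-modulated standing wave realizes a driven pendulum, whose phase space contains mirror pairs of regular islands. A classical particle launched in one island never leaves it, but a wave packet can pass to the other. This process, known as dynamical tunnelling \cite{Davis}, has been observed in several cold-atom experiments \cite{Nature,Steck,Arnal}.

Hensinger, Mouchet, Julienne, Delande, Heckenberg and Rubinsztein-Dunlop \cite{Source} showed numerically that two or three Floquet states account for the experiment of ref.~\cite{Nature}. Lowering the scaled Planck's constant from 1.33 to 0.40, they found that the tunnelling frequency does not fall monotonically. In a scan of the well depth they found a minimum caused by a level crossing. Deeper in the semiclassical regime, the typical size and the fluctuations of the splitting are described by the theories of chaos-assisted \cite{Tomsovic} and resonance-assisted \cite{Brodier} tunnelling, which Mouchet, Eltschka and Schlagheck \cite{MES} applied to the driven pendulum. These theories agree well with numerical data, but they rest on approximations without error bounds. Shudo \cite{Shudo} gives a recent review.

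Proofs are available for time-independent problems. Ince \cite{Ince} showed that even and odd levels of the undriven pendulum never coincide. Sharp estimates are known for double wells \cite{Simon,HS} and for some one-dimensional models of phase space tunnelling \cite{DR}. The work closest to ours is that of Fefferman, Shapiro and Weinstein \cite{FSW} on magnetic double wells, where the splitting can also vanish. They bound it from below for generic values of the coupling constant by continuing that constant into the complex plane. For the pendulum with a fixed non-zero modulation we know of no proved lower bound in the classical limit, nor of a proof that the splitting is typically non-zero under strong driving. There are two obstacles. Driving can cancel tunnelling completely \cite{Grossmann}, and the quasienergy spectrum is typically dense, so that a doublet cannot be followed analytically as a parameter changes \cite{Hone}.

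Here we prove such a bound. It holds for all but a small set of parameters, and for all doublets in a given momentum range at once, whether they are regular, chaotic or hybridized. The idea of a complex coupling is shared with ref.~\cite{FSW}, and the use of Cartan's estimate to invert large matrices comes from localization theory \cite{Bourgain}. The new step is the treatment of the infinitely many fast atomic states. These cross the doublet of interest and form doublets of their own with far smaller splittings.

In the scaled variables of ref.~\cite{Source} the Hamiltonian is
\begin{equation}
\mathcal{H}=p^2/2+2\kappa(1-2\varepsilon\sin\tau)\sin^2(q/2),\qquad p=-i\hbar\partial_q ,
\end{equation}
where $\kappa>0$ is the scaled well depth, $\varepsilon\ge0$ the modulation parameter and $\hbar$ the scaled Planck's constant. The Hamiltonians of refs.~\cite{Steck,Arnal} have the same form. We work at zero quasi-momentum, so that wave functions are $2\pi$-periodic in $q$ and parity is conserved. After a shift of the time origin and the removal of a global phase, the Schr\"odinger equation reads
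\begin{equation}
i\partial_\tau\psi=\left[-a\,\partial_q^2-2sf(\tau)\cos q\right]\psi,\qquad
a=\frac{\hbar}{2},\quad s=\frac{\kappa(1+2\varepsilon)}{2\hbar},\quad
f(\tau)=\frac{1+2\varepsilon\cos\tau}{1+2\varepsilon}.
\label{schr}
\end{equation}

Section~\ref{floquet} states the bound and sets up the Floquet formalism. The fast doublets are analyzed in Sec.~\ref{fast}. In Sec.~\ref{param} they are divided out of a determinant, which is then bounded from below. Section~\ref{strobo} converts this into a statement on the dynamics and completes the proof. The classical limit is taken in Sec.~\ref{classical}, and Sec.~\ref{concl} concludes.

\section{Floquet analysis of the even-odd coherence}\label{floquet}

\subsection{Bound on the tunnelling time}

A single large number $\Lambda$ will bound $1/a$, $s$ and the diffraction orders that are observed. Let $P$ project on the plane waves $e^{inq}$ with $|n|\le\Lambda$. An operator is called odd if it anticommutes with parity. An example is the difference between the populations of a momentum interval and of its mirror image.

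\medskip\noindent\textbf{Theorem.} \emph{There is an absolute constant $\Lambda_0$ with the following property. Let $\Lambda\ge\Lambda_0$, $\varepsilon\ge0$ and $1/\Lambda\le\alpha\le1$. For every $a\in[\alpha,2\alpha]$ outside a set of measure $\alpha\Lambda^{-1/2}$, and then for every $s\in[0,\Lambda]$ outside a set of measure $1/\Lambda$,
\begin{equation}
\bigg|\frac1T\sum_{j=0}^{T-1}\langle\psi(\tau+2\pi j)|A|\psi(\tau+2\pi j)\rangle\bigg|\le e^{-\Lambda}
\quad\text{for all integers }T\ge\exp(\Lambda^{12}).
\label{main}
\end{equation}
This holds simultaneously for all normalized solutions $\psi$ of Eq.~(\ref{schr}), all $\tau$, and all odd operators $A=PAP$ with $\|A\|\le1$.}\medskip

The theorem does not presuppose that Floquet eigenstates exist, but it bounds their splitting whenever they do. Let $\chi_\pm$ be normalized even and odd Floquet states with eigenvalues $e^{-2\pi i\phi_\pm/\hbar}$, and suppose that $\beta=\|P\chi_+\|\,\|P\chi_-\|>4e^{-\Lambda}$. Choose $\psi(0)=(\chi_++\chi_-)/\sqrt2$ and $A=|P\chi_-\rangle\langle P\chi_+|/\beta$. For $\tau=0$ the $j$th term in Eq.~(\ref{main}) is $\beta z^j/2$, with $z=e^{-2\pi i(\phi_+-\phi_-)/\hbar}$. If $|z-1|\le\exp(-\Lambda^{12})$, the mean of $z^j$ over $T=\lceil\exp(\Lambda^{12})\rceil$ periods would lie within $1/2$ of 1, contradicting Eq.~(\ref{main}). The splitting therefore obeys
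\begin{equation}
\Delta\phi=\operatorname{dist}(\phi_+-\phi_-,\hbar\Z)\ge\frac{\hbar}{2\pi}\exp(-\Lambda^{12}).
\label{split}
\end{equation}

In the proof $\Lambda$ is always assumed large, and $C$ denotes absolute constants that may change from line to line. Note that $1/\Lambda\le a\le2$. The coupling $s$ is allowed to be complex, with $|s|\le\rho$. We use the scales
\begin{equation}
\rho=6\Lambda,\qquad N=\Lambda^{10},\qquad M=\Lambda^{12},\qquad L=\Lambda^{15.5},
\end{equation}
the last three rounded up to multiples of 8.

\subsection{Floquet Hamiltonian and Liouvillian}

We expand time-periodic wave functions in the normalized functions $e^{ik\tau}\cos mq$ ($m\ge0$) in the even sector and $e^{ik\tau}\sin mq$ ($m\ge1$) in the odd sector \cite{Sambe}. A pair $x=(m,k)$ is called a site, and $|x-y|$ is the maximum distance between coordinates. In either sector the Floquet Hamiltonian is
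\begin{equation}
K=\operatorname{diag}(k+am^2)-sV .
\end{equation}
The real symmetric matrix $V$ joins $(m,k)$ to $(m+1,k+j)$, $|j|\le1$, by a bond of strength $t_mf_j$. Here $f_0=1/(1+2\varepsilon)$, $f_{\pm1}=\varepsilon/(1+2\varepsilon)$, $t_0=\sqrt2$, and $t_m=1$ for $m\ge1$. One has $\|V\|\le2$. We write $K_\Omega$ for the restriction of $K$ to a set of sites $\Omega$, and $K_M$ for its restriction to $m\le M$.

Odd observables measure the coherence between the two sectors. For an even vector $u$ and an odd vector $v$ we define
\begin{equation}
(u\circ v)(n,m,k)=\sum_{k'}u(n,k+k')\,v(m,k').
\end{equation}
Thus $(u\circ\bar v)(n,m,k)$ is the $k$th Fourier coefficient of $u_n(\tau)\overline{v_m(\tau)}$, and it is bounded by $\|u\|\|v\|$. On the box $0\le n\le M$, $1\le m\le M$, $|k|\le L$ we introduce the Liouvillian
\begin{equation}
\cL=\operatorname{diag}\big(k+a(n^2-m^2)\big)-s(V_1-V_2),
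\end{equation}
where $V_1$ is the even matrix $V$ acting on $(n,k)$ and $V_2$ is the odd one acting on $(m,k)$. Substitution gives
\begin{equation}
\cL(u\circ v)=(K_Mu)\circ v-u\circ(K_Mv),
\label{leibniz}
\end{equation}
provided that $u$ and $v$ vanish for $m>M$ and their photon indices $k$ differ by less than $L$. The box has at most $\Lambda^C$ sites, so its $\ell^1$, $\ell^2$ and $\ell^\infty$ norms agree up to factors $\Lambda^C$.

The diagonal of $\cL$ vanishes at the sites $e_n=(n,n,0)$, $1\le n\le M$. We use $e_n$ also for the corresponding unit vectors. We set $\nu_x=1$ at these sites and $\nu_x=|k+a(n^2-m^2)|$ at all others.

A degenerate doublet gives a null vector of $\cL$, up to a truncation error of order $e^{-M/2}$. We will exclude it by inverting a modified form of $\cL$, with an inverse of size $e^{o(M)}$. This is possible because the kinetic energy is quadratic, so that only about $(L/a)^{1/2}\ll M$ fast states can be reached from a slow state with $L$ photons. The modification is needed because each site $e_n$ with large $n$ carries an approximate null vector of its own.

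\subsection{Green's function at high momentum}

For $\lambda\in\mathbb{C}$ let $d_x=k+am^2-\lambda$ and $G_\Omega=(K_\Omega-\lambda)^{-1}$. A site is \emph{resonant} if $|d_x|<1/2$. A site $(m,k)\in\Omega$ is \emph{balanced} if, for each $k'$ with $|k'-k|\le1$, the set $\Omega$ contains both or neither of the sites $(m\pm1,k')$. We use the submultiplicative norm
\[
\|B\|_*=\max_x\sum_y|B_{xy}|\,e^{|x-y|}.
\]
For a symmetric matrix it also bounds the weighted column sums and the operator norm. Let
\[
\eta_n=C_0\Lambda^6/n^2,\qquad\eta_n'=C_0\Lambda^3/n,
\]
where the absolute constant $C_0$ is fixed in the next proof. For $n\ge\Lambda^4$ one has $\eta_n\le\eta_n'<1/4$ and $an\ge\Lambda^3$.

\medskip\noindent\textbf{Lemma 1.} \emph{Let $n\ge\Lambda^4$ be real, $|s|\le\rho$, and $\Omega$ finite. Suppose that (i) $|d_x|\ge an$ at all sites of $\Omega$ with $m<n/2$, and (ii) each resonant site of $\Omega$ has $|d_x|\ge\eta_n$ if it is balanced and $|d_x|\ge\eta'_n$ if it is not. Then $\|G_\Omega\|_*\le n^2$. The set $Q$ of non-resonant sites of $\Omega$ satisfies $\|G_Q\|_*\le C$.}\medskip

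\noindent\emph{Proof.} Every bond in $\Omega$ has an end with $|d|\ge an/3$. For a bond between $m$ and $m+1$ this follows from (i) if $m<n/2$. Otherwise $d$ changes along the bond by at least $a(2m+1)-1\ge2an/3$.

On $Q$ the matrix $S=s\,d^{-1}V$ therefore satisfies $\|S^2\|_*\le C\rho^2/(an)\le1/2$ and $\|Sd^{-1}\|_*\le C\rho/(an)$. Hence $G_Q=(1-S^2)^{-1}(1+S)d^{-1}$ has norm at most $C$.

Let $R=\Omega\setminus Q$. No bond joins two sites of $R$, and all their neighbours have $|d|\ge an/3$. The Schur complement on $R$ is $d-\Sigma$, where
\[
\Sigma=s^2V_{RQ}G_QV_{QR}=s^2V_{RQ}\,d^{-1}V_{QR}+s^2V_{RQ}\,d^{-1}(sV+s^2VG_QV)\,d^{-1}V_{QR}.
\]
The second term has norm at most $C\rho^4/(an)^2\le C\Lambda^6/n^2$. Each row of the first has weighted sum at most $C\rho^2/(an)\le C\Lambda^3/n$.

For a balanced site $(m,k)$ this last estimate improves. The first term does not connect it to $m\pm2$, because the sites there that share a neighbour with it are not resonant. The remaining entries involve the neighbours only through
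\[
\frac1{d_{(m+1,k')}}+\frac1{d_{(m-1,k')}}=\frac{2d_{(m,k')}+2a}{d_{(m+1,k')}\,d_{(m-1,k')}},\qquad|k'-k|\le1,
\]
which is at most $C/(an)^2$ in modulus. The whole row of $\Sigma$ is then bounded by $C\Lambda^6/n^2$.

For $C_0$ large enough, (ii) gives $\|d^{-1}\Sigma\|_*\le1/2$ and $\|(d-\Sigma)^{-1}\|_*\le n^2/\Lambda^6$. The formula for a block inverse yields $\|G_\Omega\|_*\le C+C\rho^2n^2/\Lambda^6\le n^2$.\eop

\section{Analysis of the fast doublets}\label{fast}

\subsection{Splitting in a shallow lattice}

Let $\|\cdot\|_\Z$ be the distance to the nearest integer. We assume that
\begin{equation}
\|aj\|_\Z\ge\Lambda^{-30}\quad\text{for }1\le j\le M^2,
\label{c1}
\end{equation}
so that $\nu_x\ge\Lambda^{-30}$. This and the further conditions on $a$ are justified in Sec.~\ref{select}.

For $1\le n\le M$ let $\Omega_n=\{m\le M,\ |k|\le\ell_n\}$, where
\[
\ell_n=\lceil n\ln^2\Lambda\rceil\quad(n\le N),\qquad\ell_n=2M\quad(n>N).
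\]
At $s=0$ the site $x_n=(n,0)$, with unit vector $\delta_n$, carries the simple eigenvalue $an^2$ of $K_{\Omega_n}$ in each sector. For small $s$ it continues to eigenvalues $\lambda_n^\pm(s)$ with eigenvectors $\varphi^\pm(s)$, which we normalize by $\varphi^\pm(x_n)=1$. Each power of $s$ accounts for one bond, so $\varphi^\pm(x)=O(s^{|x-x_n|})$. We set
\[
w_n=\lambda_n^+-\lambda_n^-,\qquad Y_n=\varphi^+\circ\varphi^-=e_n+O(s).
\]
The vectors $(K_M-\lambda_n^\pm)\varphi^\pm$ are supported on $|k|=\ell_n+1$. Equation~(\ref{leibniz}) thus gives
\begin{equation}
\cL Y_n=w_nY_n+r_n,\qquad r_n=O(s^{\ell_n+1}),
\label{LY}
\end{equation}
where $r_n$ collects these boundary terms.

The two sectors differ only by the sites with $m=0$. Write $\varphi_m=\varphi(m,\cdot)$, let $f$ be the matrix $f_{k-k'}$ on $|k|,|k'|\le\ell_n$, and let $(\cdot,\cdot)$ be the scalar product without complex conjugation. We extend $\varphi^-$ by zero to $m=0$, apply the even matrix $K_{\Omega_n}$, and pair with $\varphi^+$. The result is
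\begin{equation}
w_n\,(\varphi^+,\varphi^-)=-\sqrt2\,s\,(\varphi_0^+,f\varphi_1^-).
\label{wronski}
\end{equation}
Put $\Delta_m=a(n^2-m^2)$. To lowest order in $s$ one has $\varphi_m=s\,t_m(k-\Delta_m)^{-1}f\varphi_{m+1}$ for $m<n$. Hence $w_n=c_ns^{2n}+O(s^{2n+1})$, with
\begin{equation}
c_n=2\sum_{(k_m)}\ \prod_{m=-n}^{n-1}f_{k_{m+1}-k_m}\prod_{|m|<n}\frac1{\Delta_m-k_m}.
\label{cn}
\end{equation}
The sum runs over integer sequences with $k_{\pm n}=0$ and steps $0,\pm1$. For $\varepsilon=0$ this is the familiar leading term of the Mathieu gap \cite{AS}. Since $\ell_n\ge2n$,
\begin{equation}
\cL Y_n=s^{2n}\big[c_ne_n+O(s)\big].
\label{lead}
\end{equation}

For $n\ge2\Lambda$ no term of Eq.~(\ref{cn}) is negative, because $|k_m|\le n-|m|\le\Delta_m/(an)\le\Delta_m/2$. The products of the $f$'s add up to the time average of $f(\tau)^{2n}$. As $f(\tau)\ge\cos\tau$, this average is at least $\frac12\binom{2n}{n}4^{-n}\ge1/(4\sqrt n)$. Therefore
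\begin{equation}
c_n\ge\frac{e^{-2\Lambda}}{2\sqrt n}\,\gamma_n\quad(n\ge2\Lambda),\qquad
\gamma_n=\prod_{|m|<n}\Delta_m^{-1}\ge(2n^2)^{-2n}.
\label{cnlow}
\end{equation}

\subsection{Admissible values of the scaled Planck's constant}\label{select}

We call $n$ \emph{isolated} if $\Lambda^4\le n\le M$ and every site $(m,k)\in\Omega_n$ with $m\ne n$ satisfies $|k+a(m^2-n^2)|\ge2\eta_n$. When $m=M$ or $n=M$ we require $2\eta_n'$ instead. Let $\mathcal{B}$ be the set of those $n\in\{1,\dots,M\}$ that are not isolated, and let $n_*=(L/8\alpha)^{1/2}$.

\medskip\noindent\textbf{Lemma 2.} \emph{For $a\in[\alpha,2\alpha]$ outside a set of measure $\alpha\Lambda^{-1/2}$, Eq.~(\ref{c1}) and the following statements hold.}
\begin{enumerate}
\item[(a)] \emph{$\mathcal{B}$ contains no $n>N$, and $\sum_{n\in\mathcal{B}}n\le2\Lambda^8$.}
\item[(b)] \emph{The sum $W=\sum_{x=(n,m,k)}\big(\frac1{n+1}+\frac1{m+1}\big)\nu_x^{-1}$ over the box is at most $\Lambda^{8.8}$.}
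\item[(c)] \emph{At most $\Lambda^{6.8}$ pairs of integers $m<m'$ in $[n_*/2,3n_*]$ have $\|a(m^2-m'^2)\|_\Z\le2\eta_{n_*}$.}
\item[(d)] \emph{$\prod_{n<2\Lambda}|c_n|\ge\exp(-\Lambda^4)$.}
\end{enumerate}

\noindent\emph{Proof.} We draw $a$ uniformly from $[\alpha,2\alpha]$ and show that each condition fails with probability $o(\Lambda^{-1/2})$. If $\alpha j\ge1/4$, the event $\|aj\|_\Z\le t$ has probability at most $18t$. If $\alpha j<1/4$, then $\|aj\|_\Z=aj\ge j/\Lambda$. In particular Eq.~(\ref{c1}) fails with probability at most $C\Lambda^{-6}$.

(a) For $n\ge\Lambda^4$, only values of $m$ with $|m-n|\le2\Lambda\ell_n/n$ can violate isolation. At most $C\Lambda$ of the relevant pairs have $m=M$ or $n=M$, and together they contribute a probability $C\Lambda^4/M$. Apart from these, $n$ fails with probability at most $C\Lambda^7\ell_n/n^3$. The sum over $n>N$ is at most $C\Lambda^7M/N^2\le C/\Lambda$. The sum of the failing $n$ in $[\Lambda^4,N]$ has expectation at most $C\Lambda^7\ln^3\Lambda$, so by Markov's inequality it exceeds $\Lambda^8$ with probability at most $C\Lambda^{-1}\ln^3\Lambda$. The $n<\Lambda^4$ add at most $\Lambda^8$.

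(b) We take expectations on the event (\ref{c1}). Put $b=(L/\alpha)^{1/2}$, so that $\Lambda\le b\le2\Lambda^{8.25}$. For $n=m$ the sum of $\nu_x^{-1}$ over $k$ is at most $C\ln\Lambda$. For $0<|n-m|<2b$ it is at most $C\ln\Lambda+\|a(n^2-m^2)\|_\Z^{-1}$, whose expectation is at most $C\ln\Lambda+\Lambda/(n-m)^2$. For $|n-m|\ge2b$ one has $a|n^2-m^2|\ge4L$, and the sum is at most $Cb^2/(n-m)^2$. Summing over the index that does not appear in the weight gives $Cb\ln\Lambda$. The expectation of $W$ is thus at most $C\Lambda^{8.25}\ln^2\Lambda$, and Markov's inequality applies.

(c) The expected number of pairs is at most $Cn_*^2\eta_{n_*}\le C\Lambda^6$.

(d) By Eq.~(\ref{cn}) the product equals $\gamma\,p_1(a)/p_2(a)$, where $p_1$ and $p_2$ are monic polynomials of degree at most $C\Lambda^3$. The roots $k/(n^2-m^2)$ of $p_2$ lie in $[-1,1]$, so $|p_2(a)|\le\exp(C\Lambda^3)$. Letting $a\to\infty$ in Eq.~(\ref{cn}) shows that $\gamma\ge\exp(-C\Lambda^2\ln\Lambda)$. Cartan's lemma \cite[Ch.~I, Thm.~10]{Levin} states that a monic polynomial of degree $j$ is at least $(H/e)^j$ in modulus outside discs whose radii sum to $2H$. We take $H=\Lambda^{-2}$, which excludes a probability of at most $4/\Lambda$.\eop

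From now on $a$ is fixed as in Lemma 2. By (d) and Eq.~(\ref{cnlow}), none of the $c_n$ vanishes.

\subsection{Continuation to a deep lattice}

\noindent\textbf{Lemma 3.} \emph{If $n$ is isolated, then $w_n$, $Y_n$ and $r_n$ are holomorphic for $|s|\le\rho$, and there
\begin{equation}
\sum_x|Y_n(x)-e_n(x)|\,e^{|x-e_n|/2}\le C\Lambda^3/n,\qquad\|r_n\|_1\le C\Lambda e^{-\ell_n/2}.
\label{Yloc}
\end{equation}
If in addition $n\le N$, then $\cL Y_n/(c_ns^{2n})$ is holomorphic in the same disc, with $\ell^1$ norm at most $\exp(C\Lambda\ln^3\Lambda)$.}\medskip

\noindent\emph{Proof.} Consider the disc $|\lambda-an^2|\le\eta_n$, with $\eta_n'$ in place of $\eta_n$ if $n=M$. Condition (i) of Lemma 1 holds in $\Omega_n$ because $\ell_n\le an^2/4$. All resonant sites with $m<M$ are balanced. They remain so when $x_n$ is removed, since no neighbour of $x_n$ is resonant. By isolation, condition (ii) holds for $\Omega_n$ on the boundary of the disc, and for $\Omega_n\setminus\{x_n\}$ throughout the disc.

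No eigenvalue can therefore cross the boundary for $|s|\le\rho$. The disc contains a single simple eigenvalue, which is holomorphic in $s$. Its eigenvector is $\varphi=\delta_n+sG_{\Omega_n\setminus\{x_n\}}V\delta_n$, so $|\varphi(x)|\le\Lambda^Ce^{-|x-x_n|}$.

To sharpen this, let $R'$ be the set of resonant sites other than $x_n$. They have $|k|\ge an/2\ge\Lambda^3/2$, so the $\ell^1$ norm of $\varphi_{R'}$ with weight $e^{|x-x_n|/2}$ is at most $\Lambda^Ce^{-\Lambda^3/4}$. On the non-resonant sites,
\[
\varphi_Q=s(1+sG_QV)\,d^{-1}V\delta_n+sG_QV\varphi_{R'} .
\]
Since $d^{-1}V\delta_n$ has norm at most $C/(an)$, we obtain
\[
\sum_x|\varphi(x)-\delta_n(x)|\,e^{|x-x_n|/2}\le C\rho^2/(an)\le C\Lambda^3/n .
\]
Weighted $\ell^1$ norms are submultiplicative under the product $\circ$, and Eq.~(\ref{Yloc}) follows. We also get $|(\varphi^+,\varphi^-)|\ge1/2$.

Now let $n\le N$ and $|s|=\rho$. Put $\ell=\ell_n$, $y_m=\|\varphi_m\|$ and $J=\lceil8\ell/(an)\rceil\le C\Lambda\ln^2\Lambda$. For $m\le n-J$ one has $\Delta_m\ge an(n-m)\ge8\ell$, and the eigenvalue equation gives
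\[
(\Delta_m-\ell-1)\,y_m\le\rho\,(t_my_{m+1}+t_{m-1}y_{m-1}).
\]
The last term is absent at the lowest $m$ of the sector. As $1+2\rho\le\ell$, induction upwards in $m$ shows that
\[
y_m\le\frac{t_m\rho}{\Delta_m-2\ell}\,y_{m+1}\le y_{m+1},\qquad
\frac1{\Delta_m-2\ell}\le\frac{e^{J/(n-m)}}{\Delta_m}.
\]
We multiply these inequalities and use $y_{n-J+1}\le2$. For the remaining indices $n-J<m<n$ we insert the factors $2n^2\rho/\Delta_m\ge1$. This gives
\[
y_j\le e^{CJ\ln n}\prod_{m=j}^{n-1}\frac{\rho}{\Delta_m}\qquad(j=0,1).
\]
By Eq.~(\ref{wronski}), $|w_n|\le\gamma_n\rho^{2n}\exp(C\Lambda\ln^3\Lambda)$. The choice of $\ell_n$ ensures that $\|r_n\|_1\le\gamma_n$. With Eqs.~(\ref{LY}) and (\ref{cnlow}), the last claim follows on the circle $|s|=\rho$. The quotient is holomorphic at $s=0$ by Eq.~(\ref{lead}), so the maximum principle extends the bound to the disc.\eop

\section{Parameter dependency of the tunnelling determinant}\label{param}

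\subsection{Removing the fast doublets}

For each isolated $n$ we replace the column $e_n$ of $\cL$ by $\cL Y_n/(c_ns^{2n})$ if $n\le N$, and by $Y_n$ if $n>N$. This defines a matrix $\cM(s)$, holomorphic for $|s|\le\rho$. Let $\cY$ be the identity matrix with the same columns replaced by $Y_n$. By Eq.~(\ref{Yloc}), $\|\cY-1\|\le1/2$ on $\ell^1$. Equation~(\ref{LY}) gives
\begin{equation}
\cL\cY=\cM\Gamma+\cR .
\label{factor}
\end{equation}
Here $\Gamma$ is diagonal. Its entry at $e_n$ is $c_ns^{2n}$ for isolated $n\le N$ and $w_n$ for $n>N$, and all its other entries are 1. The only non-zero columns of $\cR$ are the $r_n$ with $n>N$. Thus $\cR=O(s^{2M+1})$ at small $s$, and $\|\cR\|\le C\Lambda e^{-M}$ on $\ell^1$ throughout the disc.

We study the normalized determinant
\[
D(s)=\det\mathcal{N}(s),\qquad\mathcal{N}=\nu^{-1/2}\cM\,\nu^{-1/2}.
\]
Its behaviour at $s=0$ can be found exactly. For $n\in\mathcal{B}$ the vector $Y_n$ is defined for small $s$, and $z_n=\Gamma\cY^{-1}Y_n=e_n+O(s)$. Equations~(\ref{factor}) and (\ref{lead}) give $\cM z_n=s^{2n}[c_ne_n+O(s)]$. Multiply $\cM$ on the right by the identity matrix with its columns $e_n$, $n\in\mathcal{B}$, replaced by $z_n$. This changes the determinant by a factor $1+O(s)$. At $s=0$ every other column $x$ of $\cM$ has only a diagonal entry, of modulus $\nu_x$. Consequently
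\begin{equation}
h(s)=D(s)\Big/\prod_{n\in\mathcal{B}}c_ns^{2n}\quad\text{is holomorphic for }|s|\le\rho,\qquad|h(0)|=1.
\label{h}
\end{equation}

\subsection{Upper bound at complex well depth}

Let $\mathcal{N}_x$ be the columns of $\mathcal{N}$. We show that for $|s|\le\rho$
\begin{equation}
\prod_x\max(1,\|\mathcal{N}_x\|)\le\exp(\Lambda^{11.85}).
\label{hadamard}
\end{equation}
By Hadamard's inequality this bounds $D$ and all cofactors of $\mathcal{N}$. There are three kinds of column.

An unchanged column has a diagonal entry of modulus at most 1. It has at most twelve other entries, one for each bond $(x,y)$, of squared modulus at most $2\rho^2/(\nu_x\nu_y)$. Along a bond one momentum index changes between some $j$ and $j+1$, and
\begin{equation}
\ln\Big(1+\frac{2\rho^2}{\nu_x\nu_y}\Big)\le\frac{C\Lambda^3}{j+1}\Big(\frac1{\nu_x}+\frac1{\nu_y}\Big).
\label{bond}
\end{equation}
To see this, write $1/(\nu_x\nu_y)=(\nu_x^{-1}+\nu_y^{-1})/(\nu_x+\nu_y)$. If $aj\ge1$, then $\nu_x+\nu_y\ge a(2j+1)-1\ge(j+1)/\Lambda$, which gives Eq.~(\ref{bond}). If $aj<1$, then $j+1\le2\Lambda$, and the same identity suffices when $\nu_x+\nu_y\ge1$. In the remaining case the left side is at most $C\ln\Lambda$ by Eq.~(\ref{c1}), while $\nu_x^{-1}>1$. Summing Eq.~(\ref{bond}), we find that these columns contribute at most $C\Lambda^3W\le C\Lambda^{11.8}$ to the logarithm of the product.

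The replaced columns with $n\le N$ contribute at most $CN\Lambda\ln^3\Lambda\le C\Lambda^{11}\ln^3\Lambda$, by Lemma 3 and Eq.~(\ref{c1}).

For $n>N$ the column is $\nu^{-1/2}Y_n$. At a site $x=(n',m',k)$ within distance $an/4$ of $e_n$ one has $\nu_x\ge1$, because either $n'=m'$ or $a|n'^2-m'^2|\ge an$. At all other sites $\nu_x^{-1/2}\le\Lambda^{15}\le e^{|x-e_n|/2}$. By Eq.~(\ref{Yloc}) the norm of the column is at most $1+C\Lambda^3/n$. These columns contribute at most $C\Lambda^3\ln\Lambda$, and Eq.~(\ref{hadamard}) is proved.

\subsection{Lower bound at real well depth}

Lemma 2(a,d) and Eq.~(\ref{cnlow}) imply
\[
\prod_{n\in\mathcal{B}}|c_ns^{2n}|\ge\exp(-C\Lambda^8\ln\Lambda)\qquad\text{for }|s|\ge\Lambda^{-2}.
\]
Hence $\ln|h|\le2\Lambda^{11.85}$ on the circle $|s|=\rho$, and therefore inside it.

We use the minimum modulus theorem \cite[Ch.~I, Thm.~11]{Levin}. If $h$ is holomorphic for $|s|\le2e\Lambda$, $|h(0)|=1$ and $0<\theta\le1$, then
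\[
\ln|h(s)|\ge-\Big(2+\ln\frac{3e}{2\theta}\Big)\max_{|z|\le2e\Lambda}\ln|h(z)|
\]
for $|s|\le\Lambda$, outside discs whose radii sum to at most $4\theta\Lambda$. We take $\theta=\Lambda^{-3}$ and also discard $s<\Lambda^{-2}$. This removes from $[0,\Lambda]$ a set of measure at most $9\Lambda^{-2}\le1/\Lambda$. From now on $s$ is one of the remaining real values.

For such $s$ one has $|D(s)|\ge\exp(-C\Lambda^{11.85}\ln\Lambda)$. Cramer's rule and Eq.~(\ref{hadamard}) then give $\|\cM^{-1}\|\le\exp(\Lambda^{11.9})$ on $\ell^1$.

Write an arbitrary vector on the box as $X=\cY\xi$, so that $\|\xi\|_1\le2\|X\|_1$. By Eq.~(\ref{factor}), $\Gamma\xi=\cM^{-1}(\cL X-\cR\xi)$. At a site $x=(n,m,k)$ with $n,m\le\Lambda$ the entry of $\Gamma$ is 1. At such a site Eq.~(\ref{Yloc}) also gives $|Y_{n'}(x)|\le e^{-(\Lambda^4-\Lambda)/2}$ for every isolated $n'$. Since $M\ge\Lambda^{12}$, we conclude that
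\begin{equation}
|X(n,m,k)|\le\exp(\Lambda^{11.9})\,\|\cL X\|_1+e^{-\Lambda^3}\|X\|_1\qquad(n,m\le\Lambda).
\label{core}
\end{equation}
An approximate null vector of $\cL$ can therefore have no appreciable weight at low momentum.

\section{Stroboscopic evolution of the momentum asymmetry}\label{strobo}

\subsection{Removing the truncation}

An approximate Floquet state need not be concentrated in the box, because it may hybridize with fast states. It can, however, be cut off along a contour on which it is small.

\medskip\noindent\textbf{Lemma 4.} \emph{Let $\lambda\in[0,1]$. Let $u_+$ and $u_-$ be even and odd unit vectors on the full lattice of sites, and put $\sigma_\pm=\|(K-\lambda)u_\pm\|$. Then for $n,m\le\Lambda$ and all $k$,}
\begin{equation}
|(u_+\circ\bar u_-)(n,m,k)|\le E\,(\sigma_++\sigma_-)+e^{-4\Lambda},\qquad E=\exp(2\Lambda^{11.9}).
\label{bilinear}
\end{equation}

\noindent\emph{Proof.} We treat one sector at a time and drop the sign. Consider the sites with $-L/2\le k\le-L/4$ and $|d_x|<\eta_{n_*}$. They have distinct values of $m$ in $[n_*/2,3n_*]$, and any two of them form a pair counted in Lemma 2(c). There are thus at most $2\Lambda^{3.4}$ of them. This range of $k$ contains more than $\Lambda^{3.5}/6$ disjoint blocks of $M+1$ consecutive integers, so some block contains no such site. Let $k_-$ be its centre, and let $k_+=L/4$.

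Let $v$ be the restriction of $u$ to the rectangle $m\le M$, $k_-\le k\le k_+$. Let $\Omega$ consist of the sites within distance $M/2$ of its three sides $k=k_\pm$ and $m=M$. Lemma 1 applies to $\Omega$ with $n=n_*$. Indeed, the sites of $\Omega$ with $m<n_*/2$ have $|k|\ge L/8$ and $am^2\le L/16$, which gives (i). The resonant sites of $\Omega$ lie in the chosen block and have $n_*/2\le m\le3n_*<M/4$. They are therefore balanced and satisfy (ii).

We use the identity
\[
u_\Omega=G_\Omega\big[(K-\lambda)u+sVu_{\Omega^c}\big]_\Omega .
\]
The second source term is supported at distance $M/2$ from the three sides. The part of $u$ within distance 1 of these sides thus has norm at most $\Lambda^C(\sigma+e^{-M/2})$. Only this part enters the commutator of $K$ with the cutoff, so
\begin{equation}
\|(K_M-\lambda)v\|\le\Lambda^C(\sigma+e^{-M/2}).
\label{vres}
\end{equation}

The cutoff hardly affects low momenta. Let $b_j$ be the norm of $u$ on the set $m\le\Lambda+j$, $|k|\ge L/4-j$. For $0\le j\le2\Lambda$ one has $|d_x|\ge L/10$ on this set, and hence $(L/10)\,b_j\le\sigma+2\Lambda b_{j+1}$. Iteration gives $\|P(u-v)\|\le b_0\le\sigma+e^{-5\Lambda}$.

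Now apply Eq.~(\ref{core}) to $X=v_+\circ\bar v_-$, which is supported in $|k|\le3L/4$. The matrix $K_M-\lambda$ is real, so Eqs.~(\ref{leibniz}) and (\ref{vres}) give $\|\cL X\|_1\le\Lambda^C(\sigma_++\sigma_-+e^{-M/2})$. Also $\|X\|_1\le\Lambda^C$. The truncation error is harmless because $M/2\gg\Lambda^{11.9}$. Finally, replacing $v_\pm$ by $u_\pm$ changes an entry with $n,m\le\Lambda$ by at most $\|P(u_+-v_+)\|+\|P(u_--v_-)\|$.\eop

\subsection{Time averages}

We can now finish the proof of the theorem. Let $\psi$ be a normalized solution with even and odd components $\psi_n^+$ and $\psi_m^-$, and let $T\ge\exp(\Lambda^{12})$. By periodicity we may take $0\le\tau<2\pi$ in Eq.~(\ref{main}). Let $g$ equal $T^{-1/2}$ on $[0,2\pi T]$ and fall linearly to zero within one period on each side. The function
\[
u_\lambda(\tau)=\sum_{j\in\Z}g(\tau+2\pi j)\,e^{i\lambda(\tau+2\pi j)}\,\psi(\tau+2\pi j)
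\]
is periodic, and $(K-\lambda)u_\lambda$ is the same sum with $g$ replaced by $-ig'$. Parseval's identity in $\lambda$ gives
\[
\int_0^1\|u_\lambda\|^2d\lambda=\int g^2\frac{d\tau}{2\pi}\le2,\qquad
\int_0^1\|(K-\lambda)u_\lambda\|^2d\lambda=\int g'^2\frac{d\tau}{2\pi}\le\frac1T .
\]
For $n,m\le\Lambda$ consider the periodic function
\[
Z(\tau)=\sum_{j\in\Z}\big(g^2\,\psi_n^+\,\overline{\psi_m^-}\big)(\tau+2\pi j).
\]
Its Fourier coefficients are $Z_k=\int_0^1(u_\lambda^+\circ\bar u_\lambda^-)(n,m,k)\,d\lambda$. We apply Eq.~(\ref{bilinear}), rescaled to vectors of arbitrary norm, and integrate over $\lambda$ with the Cauchy--Schwarz inequality. This gives
\[
|Z_k|\le2E\sqrt{2/T}+2e^{-4\Lambda}\le3e^{-4\Lambda}.
\]
Equation~(\ref{schr}) implies $|Z'|\le C\Lambda^2$, so $\sum_{|k|>k_0}|Z_k|\le C\Lambda^2k_0^{-1/2}$. With $k_0=\lceil e^{8\Lambda/3}\rceil$ we obtain $|Z(\tau)|\le C\Lambda^2e^{-4\Lambda/3}$ for every $\tau$.

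The stroboscopic average of $\psi_n^+\overline{\psi_m^-}$ over $T$ periods differs from $Z(\tau)$ by at most $2/T$. The expectation value of $A$ is a combination of at most $2(\Lambda+1)^2$ such products and their conjugates, with coefficients of modulus at most 1. Its average is therefore at most $C\Lambda^4e^{-4\Lambda/3}\le e^{-\Lambda}$. This proves Eq.~(\ref{main}).\eop

\section{Tunnelling on the way to the classical limit}\label{classical}

We now hold the classical dynamics fixed and lower $\hbar$, as in ref.~\cite{Source}. Fix $\varepsilon\ge0$, a range of well depths $\kappa\le\kappa_0$ and a momentum window $|p|\le p_0$. Put $c=\max\{2,\,p_0,\,\kappa_0(1+2\varepsilon)\}$. On the interval $2^{-j}\le\hbar\le2^{1-j}$, with $j$ large, the theorem applies with $\alpha=2^{-j-1}$ and $\Lambda=2^jc$. Then $s\le\Lambda$, the window lies in the range of $P$, and $c/\hbar\le\Lambda\le2c/\hbar$.

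The pairs $(\hbar,\kappa)$ for which Eq.~(\ref{main}) fails form a relatively open set, since finite-time evolution is continuous in the parameters. By the theorem its area is $O(2^{-3j/2})$. Let $\mu_j(\kappa)$ be the measure of its section at fixed $\kappa$. Then $\sum_j2^{4j/3}\mu_j(\kappa)$ is integrable in $\kappa$, and hence finite almost everywhere. Together with Eq.~(\ref{split}) this proves the following result.

\medskip\noindent\textbf{Corollary.} \emph{For every $\varepsilon\ge0$ and almost every $\kappa\le\kappa_0$ there is a set $\mathcal{E}$, with $|\mathcal{E}\cap(0,t)|=O(t^{4/3})$ as $t\to0$, such that the following holds for all small $\hbar\notin\mathcal{E}$. For every initial state, the populations of any momentum interval in the window and of its mirror image, averaged stroboscopically over at least $\exp[(2c/\hbar)^{12}]$ periods, differ by at most $e^{-c/\hbar}$. Any even and odd Floquet states, each with probability greater than $4e^{-c/\hbar}$ in the window, are split by}
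\begin{equation}
\Delta\phi\ge\frac{\hbar}{2\pi}\exp\!\big[-(2c/\hbar)^{12}\big].
\label{final}
\end{equation}

Suppose that a period-1 island lies in $0<p\le p_0$ at the phase of observation. A classical ensemble started in it keeps a population difference of 1 between $0<p\le p_0$ and $-p_0\le p<0$ forever. The corollary shows that the quantum system loses this asymmetry within the stated time, however many Floquet states take part. When two states dominate, Eq.~(\ref{final}) limits the tunnelling period $\hbar/\Delta\phi$ to $2\pi\exp[(2c/\hbar)^{12}]$ modulation periods. Any exact crossing of the doublet is among the exceptional values.

The theorem also has a consequence at fixed $\hbar$. On a bounded rectangle $[\alpha,2\alpha]\times[0,s_0]$ the exceptional areas for $\Lambda=2^j$ are summable. By the Borel--Cantelli lemma, almost every pair $(a,s)$ satisfies Eq.~(\ref{main}) for all large $j$. Any two given states $\chi_\pm$ meet the condition $\beta>4e^{-\Lambda}$ once $\Lambda$ is large. Thus, for every $\varepsilon$ and almost every $(\hbar,\kappa)\in(0,4]\times(0,\infty)$, no even Floquet state is degenerate with an odd one. This extends Ince's theorem, for almost all parameters, to driving of any strength.

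A sufficiently weak mean field does not alter Eq.~(\ref{main}) appreciably. Add a Gross--Pitaevskii term $U|\psi|^2\psi$, $0\le U\le1$, to Eq.~(\ref{schr}), and let $\|\psi(0)\|_{H^1}\le\Lambda$. The energy changes at a rate of at most $2s$, so $\|\psi(\tau)\|_{H^1}\le C\Lambda(1+\tau)^{1/2}$. Since $\||\psi|^2\psi\|\le C\|\psi\|_{H^1}$, Duhamel's formula bounds the deviation from the linear solution by $CU\Lambda(1+\tau)^{3/2}$. For $U\le\exp(-2\Lambda^{12})$, the average over the first $\lceil\exp(\Lambda^{12})\rceil$ periods is then at most $2e^{-\Lambda}$. An exponentially small threshold of some kind is to be expected, because two-mode theory predicts self-trapping when the interaction exceeds a value proportional to the splitting \cite{Wuester}.

\section{Conclusion}\label{concl}

We have proved that dynamical tunnelling in the modulated standing wave persists into the classical limit for typical parameters, at any driving strength. The tunnelling time is at most $\exp(C\hbar^{-12})$ modulation periods, and the bound holds for all initial states and all doublets in a bounded momentum range. The irregular variations found in ref.~\cite{Source} can push the tunnelling frequency below the corresponding level only on a set of $\hbar$ of density zero.

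The exponent 12 has not been optimized. Semiclassical theory suggests that the true exponent for regular islands is 1, and this remains unproved here. We have not evaluated $\Lambda_0$, so the result gives no numerical estimate at the experimental value $\hbar=0.8$. It concerns zero quasi-momentum, and it does not decide whether a prescribed parameter value is exceptional.

\begin{thebibliography}{99}
\bibitem{Davis} M. J. Davis and E. J. Heller, J. Chem. Phys. \textbf{75}, 246 (1981).
\bibitem{Nature} W. K. Hensinger \emph{et al.}, Nature \textbf{412}, 52 (2001).
\bibitem{Steck} D. A. Steck, W. H. Oskay, and M. G. Raizen, Science \textbf{293}, 274 (2001).
\bibitem{Arnal} M. Arnal \emph{et al.}, Sci. Adv. \textbf{6}, eabc4886 (2020).
\bibitem{Source} W. K. Hensinger, A. Mouchet, P. S. Julienne, D. Delande, N. R. Heckenberg, and H. Rubinsztein-Dunlop, Phys. Rev. A \textbf{70}, 013408 (2004), arXiv:nlin/0404060.
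\bibitem{Tomsovic} S. Tomsovic and D. Ullmo, Phys. Rev. E \textbf{50}, 145 (1994).
\bibitem{Brodier} O. Brodier, P. Schlagheck, and D. Ullmo, Phys. Rev. Lett. \textbf{87}, 064101 (2001).
\bibitem{MES} A. Mouchet, C. Eltschka, and P. Schlagheck, Phys. Rev. E \textbf{74}, 026211 (2006).
\bibitem{Shudo} A. Shudo, \emph{Chaos and quantum tunneling}, arXiv:2604.12926 (2026).
\bibitem{Ince} E. L. Ince, Proc. Cambridge Philos. Soc. \textbf{21}, 117 (1922).
\bibitem{Simon} B. Simon, Ann. Math. \textbf{120}, 89 (1984).
\bibitem{HS} B. Helffer and J. Sj\"ostrand, Commun. Partial Differ. Equ. \textbf{9}, 337 (1984).
\bibitem{DR} A. Duraffour and N. Raymond, \emph{An example of accurate microlocal tunneling in one dimension}, arXiv:2407.03747 (2024).
\bibitem{FSW} C. L. Fefferman, J. Shapiro, and M. I. Weinstein, \emph{Magnetic double-wells: lower bounds on tunneling}, arXiv:2511.13470 (2025).
\bibitem{Grossmann} F. Grossmann, T. Dittrich, P. Jung, and P. H\"anggi, Phys. Rev. Lett. \textbf{67}, 516 (1991).
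\bibitem{Hone} D. W. Hone, R. Ketzmerick, and W. Kohn, Phys. Rev. A \textbf{56}, 4045 (1997).
\bibitem{Bourgain} J. Bourgain, \emph{Green's Function Estimates for Lattice Schr\"odinger Operators and Applications} (Princeton University Press, Princeton, 2005).
\bibitem{Sambe} H. Sambe, Phys. Rev. A \textbf{7}, 2203 (1973).
\bibitem{AS} J. Avron and B. Simon, Ann. Phys. (N.Y.) \textbf{134}, 76 (1981).
\bibitem{Levin} B. Ya. Levin, \emph{Distribution of Zeros of Entire Functions}, rev. ed. (American Mathematical Society, Providence, 1980).
\bibitem{Wuester} S. W\"uster, B. J. Dabrowska-W\"uster, and M. J. Davis, Phys. Rev. Lett. \textbf{109}, 080401 (2012).
\end{thebibliography}
\end{document}
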